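\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb,latexsym}
\usepackage{eucal}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{prop}{Proposition}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Finitely presented envelopes of free Burnside groups]
{A short construction of finitely presented envelopes of free Burnside groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For odd $n>2^{48}$ and $m>1$ we give a finitely presented group $\G$ such that
the free Burnside group $B(m,n)$ is a $Q$-subgroup of both $\G$ and
$\G/\G^n$. The proof uses two HNN-extensions and a computation with paths of
length three in their Bass--Serre trees. Ivanov stated this theorem in 2002
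for another presentation; we show that it fails for that presentation. We
recover his applications to non-amenable torsion-by-cyclic groups and to
weakly finitely presented groups of bounded exponent.
\end{abstract}

\maketitle

\section{Introduction}

A group with a noncyclic free subgroup is not amenable, as von Neumann
\cite{N29} observed. The converse fails: the first counterexamples are due to
Ol'shanskii \cite{O80}, and Adian \cite{A82} proved that the free Burnside
groups $B(m,n)$ with $m>1$ and odd $n\ge665$ are counterexamples too. Finitely
presented ones were found by Ol'shanskii and Sapir \cite{OS02}. Their groups
are cyclic extensions of groups of exponent $n$, unlike the later torsion-free
examples of Lodha and Moore \cite{LM16}.

Most of the long article \cite{OS02} is spent on an embedding theorem. Call
$H\le G$ a {\em $Q$-subgroup} if every normal subgroup of $H$ is the
intersection of $H$ with a normal subgroup of $G$, and write $G^n$ for the
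subgroup generated by all $n$th powers. For sufficiently large odd $n$,
Theorem~1.3 of \cite{OS02} embeds $B(m,n)$ in a finitely presented group $G$
so that it becomes a $Q$-subgroup of $G/G^n$. Ivanov \cite[Theorem~1]{I02d}
proposed a much smaller presentation $\G_U$ with this property, for all odd
$n>2^{48}$. His theorem, however, cannot be proved as it stands.

\begin{prop}
Let $n>1$ be odd, $m>1$, and let $\G_U$ be the group of
\cite[Theorem~1]{I02d}. The word $\prod_{j=0}^{n-1}a_1a_2^{\,j}$ is trivial in
$\G_U/\G_U^n$ and nontrivial in $B(m,n)$.
\end{prop}

This concerns the arXiv text of \cite{I02d}; the journal version has not been
compared with it. The elementary embedding of $B(m,n)$ in $\G_U$ itself is not
affected. We therefore change the presentation and keep the hypotheses and all
conclusions of Ivanov's theorem.

\begin{thm}
Let $n>2^{48}$ be odd, $m>1$, and let $\G$ be the group given by the finitely
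many relations $(\ref{r1})$--$(\ref{r5})$ below. Then $a_1,\dots,a_m$ form a
basis of a subgroup of $\G$ isomorphic to $B(m,n)$. This subgroup is a
$Q$-subgroup of $\G$, and it maps injectively onto a $Q$-subgroup of
$\G/\G^n$.
\end{thm}

As in \cite{I02a}, \cite{I02d}, finitely many relations make all the elements
$c\,w(b_1,\dots,b_m)$ conjugate to one element $c$ of order $n$. The resulting
law is then moved to the letters $a_i$ along the graph of a homomorphism, a
device of Higman \cite{H61}. In \cite{I02d} the conjugators normalize
$\la c,b_1,\dots,b_m\ra$, and this forces unwanted relations in the Burnside
quotient. Here each conjugation is done in two steps, through auxiliary
letters, and $c,b_1,\dots,b_m$ remain free in the Burnside quotient (Lemma~4).
To move the law we use diagonal subgroups, as Ivanov does, but we arrange four
of them in a square (Lemma~5). This removes any need to study centralizers or
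annular diagrams in the intermediate Burnside quotients. Like \cite{I02d}, we
rely on the general theory of Burnside quotients of HNN-extensions
\cite{I02b}; no result of \cite{I02d} is used.

The two applications in \cite{I02d} follow, with our group in place of $\G_U$.

\begin{thm}
Let $n>10^{78}$ be odd and let $\V$ be a set of words with $\V(B(2,n))\ne1$.
There is a finitely presented group with a normal subgroup $\K$ and infinite
cyclic quotient, such that $\K$ has exponent $n$, contains $B(2,n)$, and equals
its verbal subgroup $\V(\K)$. This group is non-amenable and has no noncyclic
free subgroups.
\end{thm}

A presentation is {\em weakly finite} \cite{I02a} if, for any finite set of
words, some finite subpresentation involves all their letters and already
implies every relation between them. An infinite finitely presented periodic
group has recently been announced \cite{OAI26}. The next statement asks for
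less than finite presentability, but prescribes the exponent.

\begin{thm}
For every odd $n>2^{48}$ there is a group of exponent $n$ that contains
$B(2,n)$ and has a weakly finite presentation.
\end{thm}

\section{Five Lemmas}

Fix $m>1$ and an odd $n>2^{48}$. A group {\em of exponent $n$} is one that
satisfies the law $x^n=1$. The generators of $\G$ are
$$
a_i,\ b_i,\ p_i,\ x_i,\ y_i\quad(1\le i\le m),\qquad c,\qquad
u_{k,i},\ v_{k,i}\quad(0\le i\le m),\qquad t_{kl},
$$
where $k,l\in\{1,2\}$. For $1\le i,j\le m$ we impose
\begin{gather}
[x_i,b_j]=[x_i,p_j]=[y_i,b_j]=[y_i,p_j]=1, \label{r1}\\
x_icx_i^{-1}=p_i^{-1}cb_i,\qquad y_icy_i^{-1}=cp_i,\qquad c^n=1, \label{r2}\\
[a_i,b_j]=[a_i,c]=1. \label{r3}
\end{gather}
Put $b_0=c$ and $a_0=1$. For $0\le i,j\le m$ and $k,l\in\{1,2\}$ we also impose
\begin{gather}
[u_{k,i},v_{l,j}]=1, \label{r4}\\
t_{kl}\,u_{k,i}v_{l,i}\,t_{kl}^{-1}=
\begin{cases} b_i & \text{if }(k,l)\ne(2,2),\\
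b_ia_i & \text{if }(k,l)=(2,2).\end{cases} \label{r5}
\end{gather}

\begin{lemma}
The subgroup $\la a_1,\dots,a_m\ra$ of $\G$ has exponent $n$.
\end{lemma}

{\em Proof.} Let $w$ be a word in $m$ variables, and write $w(x)$ for
$w(x_1,\dots,x_m)$, and so on. By (\ref{r1}) and (\ref{r2}),
$$
w(x)w(y)\,c\,w(y)^{-1}w(x)^{-1}=w(x)\,c\,w(p)\,w(x)^{-1}
=w(p)^{-1}\,c\,w(b)\,w(p).
$$
Hence the word $r(b_0,\dots,b_m)=(b_0w(b))^n$ is trivial in $\G$. Put
$U_k=r(u_{k,0},\dots,u_{k,m})$ and $V_l=r(v_{l,0},\dots,v_{l,m})$. Relations
(\ref{r4}) and (\ref{r5}) give $U_1V_1=U_1V_2=U_2V_1=1$, so $U_2V_2=1$.
Conjugating by $t_{22}$ and using (\ref{r3}), we get
$$
1=r(b_0,b_1a_1,\dots,b_ma_m)=r(b_0,\dots,b_m)\,w(a)^n=w(a)^n. \qquad\qed
$$

We now list the results on Burnside groups that will be used. For groups
$G_1,G_2$ of exponent $n$ put $G_1*_nG_2=(G_1*G_2)/(G_1*G_2)^n$. Each factor
is a retract of this group. A subgroup $H\le G$ is {\em antinormal} if
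$H\cap gHg^{-1}=1$ for all $g\in G\setminus H$.

\begin{enumerate}
\item[(A)] In a free Burnside group of exponent $n$, centralizers of
nontrivial elements are cyclic \cite[Sect.~19]{O89}. The factors of
$G_1*_nG_2$ are antinormal \cite[Lemma~34.10]{O89}.
\end{enumerate}

Let $\Gamma$ be an HNN-extension, with finitely many stable letters, of a
group $Q$ of exponent $n$. For $g\in\Gamma$ let $\F(g)$ be the largest
subgroup of $Q$ normalized by $g$, and let $\tau_g$ be the automorphism of
$\F(g)$ induced by $g$. Ivanov's condition on $\Gamma$ is the following.

\begin{enumerate}
\item[(E)] If $g$ is not conjugate into $Q$, then the subgroup
$\la\tau_g,\F(g)\ra$ of the holomorph of $\F(g)$ has exponent $n$, and
$\F(g)$ contains every $q\in Q$ such that $g^{-k}qg^k\in Q$ for all
$0\le k\le 2^{-16}n$.
\end{enumerate}

The main theorem of \cite{I02b} is

\begin{enumerate}
\item[(B)] If (E) holds, then $Q$ embeds in $\Gamma/\Gamma^n$.
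\end{enumerate}

We need one standard property of the presentation built in its proof. Let
$|W|$ be the number of stable letters in a word or path $W$. Under (E), the
group $\Gamma/\Gamma^n$ is obtained from $\Gamma$ by adding relations $R^n=1$
for certain cyclically reduced words $R$ with $|R|>0$, called periods
\cite[Lemma~A]{I02b}. In a van Kampen diagram a cell labelled $R^{\pm n}$ has
rank $|R|$, and cells for relations of $\Gamma$ have rank $0$. The {\em type}
of a diagram records the number of cells of each positive rank. Types are
compared lexicographically from the highest rank down, and so are well ordered.

\begin{enumerate}
\item[(C)] Assume (E). Every disk diagram can be made reduced without changing
its boundary label or increasing its type. If a reduced disk diagram $\Delta$
has cells of positive rank, then it has a cell $\Pi$, labelled $R^{\pm n}$,
and a contiguity subdiagram of $\Pi$ to $\partial\Delta$ all of whose cells
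have rank $0$. The arc of this subdiagram on $\Pi$ has length at least $4|R|$,
and its two side arcs have length $0$.
\end{enumerate}

This is the fact by which aperiodic words are shown to be nontrivial in
Burnside groups; the arc on $\Pi$ is in fact a fixed fraction of
$\partial\Pi$. See \cite[Sect.~18]{I94}, whose lemmas are carried over to the
present setting in \cite[Sect.~2]{I02b}. Its counterpart for $A$-maps is
\cite[Theorem~16.2]{O89}.

Below, $o$ is the vertex of the Bass--Serre tree of $\Gamma$ with stabilizer
$Q$. Paths in trees have no backtracking, and their stabilizers are pointwise.

\begin{lemma}
Suppose that every path with three edges has cyclic stabilizer, and that some
homomorphism $\pi$ from $\Gamma$ to a group of exponent $n$ is injective on
edge stabilizers. Then $(E)$ holds.
\end{lemma}

{\em Proof.} An element $g$ not conjugate into $Q$ is hyperbolic. Suppose that
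$g^{-k}qg^k\in Q$ for $0\le k\le4$. Then $q$ and $g^{-1}qg$ both fix the path
$[o,g^3o]$, whose stabilizer is finite and cyclic. Having the same order, they
generate the same subgroup. So $g$ normalizes $\la q\ra$ and $q\in\F(g)$.

The group $\F(g)$ fixes $o$ and $go$, hence an edge, so $\pi$ is injective on
it. Under $\pi$ the automorphism $\tau=\tau_g$ becomes conjugation by
$\pi(g)$. Thus $\tau^n=1$. For $f\in\F(g)$ and any $k$, the element
$(f\tau^k)^n=f\,\tau^k(f)\cdots\tau^{k(n-1)}(f)$ of $\F(g)$ has image
$\pi(fg^k)^n\pi(g)^{-kn}=1$, so it is trivial. \qed
\smallskip

We turn to relations (\ref{r1}) and (\ref{r2}). Let $M=B*_nP$, where $B$ and
$P$ are free Burnside groups with bases $b_1,\dots,b_m$ and $p_1,\dots,p_m$.
Define an endomorphism $\lambda$ of $M$ by
$$
\lambda(b_i)=p_i,\qquad \lambda(p_i)=1.
$$
Then $\lambda(M)=P$, $\lambda$ is injective on $B$, and $\lambda^2$ is
trivial. Let $\bar M$ be a copy of $M$, and put
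\begin{equation}\label{gamma}
\Gamma=\la\, M\times\bar M,\ c\ \|\
c\,(h\bar h)\,c^{-1}=\lambda(h)\bar h,\ \ h\in M\,\ra .
\end{equation}
These relations say that $\bar hc\bar h^{-1}=\lambda(h)^{-1}ch$. Hence
$\Gamma=K\rtimes\bar M$ with $K=M*\la c\ra$. With $x_i=\bar b_i$ and
$y_i=\bar p_i$, relations (\ref{r1}) and (\ref{r2}) hold in $\Gamma/\Gamma^n$.

Let $\pi:\Gamma\to M$ kill $K$ and send $\bar h$ to $h$. Let $e$ be the edge
from $o$ to $co$. Its stabilizer consists of the elements
$h^*=\lambda(h)\bar h$. So $\pi$ is injective on edge stabilizers, and $K$
acts simply transitively on edges. Put $L=B*\la c\ra\le K$. The edges $le$,
$l\in L$, form a subtree $T_L$.

\begin{lemma}
{\rm(a)} The group $(\ref{gamma})$ has property $(E)$.

{\rm(b)} If $g\in\Gamma$ has translation length $d>0$ and its axis meets $T_L$
in a segment of length at least $4d$, then $g\in L$.
\end{lemma}

{\em Proof.} Two distinct adjacent edges form a {\em turn}. Suitably ordered,
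they are $ke$ and $kfe$, where $k\in K$ and $f$ has one of the three forms
below. We call $s\in M$ the {\em label} of the turn. An element
$\gamma\in\Gamma$ with $\pi(\gamma)=h$ replaces $f$ by $h^*f(h^*)^{-1}$, and
$h^*c(h^*)^{-1}=ch\lambda(h)^{-1}$. So it acts on labels as follows.
$$
\begin{array}{l|l|l}
\text{turn} & f & \text{label of the image}\\ \hline
\text{straight} & cs & h\,s\,\lambda(h)^{-1}\\
\text{source (common initial vertex)} & s\ne1 & \lambda(h)\,s\,\lambda(h)^{-1}\\
\text{sink (common terminal vertex)} & csc^{-1},\ s\ne1 & h\,s\,h^{-1}
\end{array}
$$
A path with three edges contains a straight turn, or else both a source and a
sink.

(a) Suppose that $\gamma$ fixes a straight turn. Then $h=s\lambda(h)s^{-1}$.
Applying $\lambda$ gives $\lambda(h)=1$, and so $h=1$. If $\gamma$ fixes a
sink, then $h$ lies in the centralizer of $s\ne1$, which is cyclic. Thus paths
with three edges have cyclic stabilizers, and Lemma~2 applies.

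(b) The segment contains a path $\sigma$ with at least three edges such that
$g\sigma$ also lies in the segment and shares a turn with $\sigma$. Put
$h=\pi(g)$. If $h=1$, then $g\in K$ takes an edge $le$ to an edge $l'e$ with
$l,l'\in L$, whence $g=l'l^{-1}\in L$.

Suppose that $h\ne1$. Turns of $T_L$ have labels in $L\cap M=B$. Consider a
turn of $\sigma$ with label $s\in B$, whose image has label $s'\in B$.
\begin{itemize}
\item For a source, antinormality of $B$ gives $\lambda(h)\in B\cap P$, so
$\lambda(h)=1$.
\item For a sink, it gives $h\in B$, so $\lambda(h)\ne1$.
\item For a straight turn, $h=s'\lambda(h)s^{-1}$, and applying $\lambda$
gives $\lambda(h)=\lambda(s's^{-1})$. Thus $\lambda(h)=1$ if and only if
$s=s'$, and in that case $h=1$. So $s\ne s'$ and $\lambda(h)\ne1$. Also
$h\notin B$, since otherwise $\lambda(h)=s'^{-1}hs\in B\cap P$.
\end{itemize}
These three conclusions about $h$ exclude one another. Hence all turns of
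$\sigma$ are straight. If two of them have labels $s_1,s_2$, then
$$
s_1'^{-1}s_2'=\lambda(h)\,s_1^{-1}s_2\,\lambda(h)^{-1}.
$$
As $\lambda(h)\notin B$, antinormality gives $s_1=s_2$. So all turns of
$\sigma$ have one label $s$, and all turns of $g\sigma$ have one label
$s'\ne s$. But the two paths share a turn, a contradiction. \qed
\smallskip

The next proof is a familiar induction on diagrams; compare
\cite[Sect.~4]{OS02} and the elementary moves of \cite{C12}.

\begin{lemma}
The elements $c,b_1,\dots,b_m$ form a basis of a free Burnside subgroup of
exponent $n$ in $\Gamma/\Gamma^n$.
\end{lemma}

{\em Proof.} The group $L/L^n$ is free Burnside on these elements, so we must
show that $L\cap\Gamma^n=L^n$. Define the type of $\gamma\in\Gamma^n$ as the
least type of a disk diagram whose boundary label represents $\gamma$. It does
not depend on the representing word and is invariant under conjugation, since
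one may attach cells of rank $0$.

Suppose that $\gamma\in(L\cap\Gamma^n)\setminus L^n$ has least possible type.
Write it as a word $W$ over $B\cup\{c^{\pm1}\}$, and take a reduced diagram of
that type for $W$. It has a cell of positive rank because $\gamma\ne1$. Apply
(C), which is available by Lemma~3(a). After a cyclic permutation of $W$,
which conjugates $\gamma$ within $L$, we have $W=W_1W_2$ and
$$
W_1=sUs'\quad\text{in }\Gamma .
$$
Here $s,s'\in M\times\bar M$ label the side arcs, $U$ is an initial subword of
$R_1^n$ for a cyclic permutation $R_1$ of $R^{\pm1}$, and $|U|\ge4|R|$.

Put $g=sR_1s^{-1}$. Since $R_1$ is cyclically reduced, $g$ has translation
length $|R|$, and its axis contains the path $[o,sUo]=[o,W_1o]$ of length
$|U|$. Both ends of this path lie in $T_L$. By Lemma~3(b), $g\in L$.

Now cut off $\Pi$ and the contiguity subdiagram. The remaining diagram has
smaller type, and its boundary label represents $sR_1^{-n}Us'W_2=g^{-n}\gamma$.
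This element also lies in $(L\cap\Gamma^n)\setminus L^n$, contrary to the
choice of $\gamma$. \qed

\begin{lemma}
Let $H$ and $A$ be groups of exponent $n$. Let $b_0,\dots,b_m$ be a basis of a
free Burnside subgroup $N\le H$ of exponent $n$, and let $a_1,\dots,a_m\in A$,
$a_0=1$. Then $H\times A$ embeds in a group of exponent $n$ that has elements
$u_{k,i}$, $v_{k,i}$, $t_{kl}$ satisfying $(\ref{r4})$ and $(\ref{r5})$.
\end{lemma}

{\em Proof.} Let $\varphi:N\to A$ send $b_i$ to $a_i$. Take two copies
$N_1,N_2$ of $N$, and write $f_k$ for the copy of $f\in N$ in $N_k$. Put
$$
V=(N_1*_nN_2)\times(N_1*_nN_2),\qquad Q=V*_n(H\times A),\qquad
D_{kl}=\{(f_k,f_l):f\in N\}\le V.
$$
Let $\Gamma'$ be the HNN-extension of $Q$ in which $t_{kl}$ conjugates
$(f_k,f_l)$ to $f\in H$ if $(k,l)\ne(2,2)$, and to $f\varphi(f)\in H\times A$
if $(k,l)=(2,2)$. Relations (\ref{r4}) and (\ref{r5}) hold for
$u_{k,i}=((b_i)_k,1)$ and $v_{k,i}=(1,(b_i)_k)$. By (B), it is enough to check
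the hypotheses of Lemma~2 for $\Gamma'$.

Define $\pi:\Gamma'\to H$ as follows. It is the identity on $H$ and kills $A$,
the stable letters and the second factor of $V$. On the first factor of $V$ it
sends $f_k$ to $f$. This respects the relations and is injective on the
associated subgroups.

The edges at $o$ correspond to the cosets $qD$, where $q\in Q$ and $D$ runs
through the list of eight associated subgroups. The stabilizer of such an edge
is $qDq^{-1}$. Given a path with three edges, translate it so that the middle
edge is the edge at $o$ corresponding to some $D_{kl}$. Let $qD$ be the other
edge of the path at $o$. We show that $C=D_{kl}\cap qDq^{-1}$ is cyclic.

Assume that $C\ne1$. The retraction $Q\to V$ kills $H\times A$, so
$D=D_{k'l'}$ for some $k',l'$. By (A), $q\in V$. Nontrivial elements of $N_1$
and $N_2$ are not conjugate in $N_1*_nN_2$, so $(k',l')=(k,l)$. By (A) again,
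$q=(\alpha_k,\beta_l)$ with $\alpha,\beta\in N$, and $\alpha\ne\beta$ because
the two edges are distinct. If $(f_k,f_l)\in C$, then
$\alpha^{-1}f\alpha=\beta^{-1}f\beta$. So $C$ embeds in the centralizer of
$\alpha\beta^{-1}\ne1$ in $N$, which is cyclic. \qed

\section{Proofs of Theorems 1--3 and the Proposition}

{\em Proof of Theorem 1.} Let $A$ be any quotient of $B(m,n)$, with generators
$a_1,\dots,a_m$. By Lemma~4 we may apply Lemma~5 to $H=\Gamma/\Gamma^n$, with
$b_0=c$. All of (\ref{r1})--(\ref{r5}) hold in the resulting group of exponent
$n$. Therefore the quotient map $B(m,n)\to A$, followed by the embedding of
$A$ in this group, factors through
$$
B(m,n)\longrightarrow\G\longrightarrow\G/\G^n,
$$
where the first map exists by Lemma~1. Taking $A=B(m,n)$, we see that $B(m,n)$
embeds in $\G$ and in $\G/\G^n$. For arbitrary $A$, we obtain normal subgroups
of $\G$ and of $\G/\G^n$ that meet $B(m,n)$ exactly in the kernel of
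$B(m,n)\to A$. \qed
\smallskip

{\em Proof of Theorem 2.} We follow \cite[Sect.~1.2]{OS02} and \cite{I02d}.
Take $m=2$ and write $\G=\la z_1,\dots,z_k\ \|\ \R\ra$. The normal subgroup
$\V(B(2,n))$ is noncyclic, because $B(2,n)$ is infinite and its nontrivial
elements have finite centralizers. For odd $n>10^{78}$, every noncyclic
subgroup of $B(2,n)$ contains a $Q$-subgroup of $B(2,n)$ that is free Burnside
of infinite rank \cite{I02c}. Retracts are $Q$-subgroups, and the property is
transitive. So Theorem~1 provides words $w_1,\dots,w_{k+2}$ in $a_1,a_2$ that
lie in $\V(\la a_1,a_2\ra)$ and form a basis of a free Burnside $Q$-subgroup
$E$ of $\G/\G^n$. Put
$$
\G_2=\la z_1,\dots,z_k,t\ \|\ \R,\ \ tz_jt^{-1}=w_j\ \ (1\le j\le k)\ra .
$$
Let $\K$ be the normal closure of the $z_j$. Then $\G_2/\K$ is infinite
cyclic, and $\K$ is the union of the subgroups
$t^{-i}\la z_1,\dots,z_k\ra t^i$, $i\ge0$. Each element of $\K$ is thus
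conjugate into $\V(\la a_1,a_2\ra)$. Hence $\K$ has exponent $n$ and
$\K=\V(\K)$.

Let $F$ be the free group on the $z_j$, and let $\theta$ be its endomorphism
$z_j\mapsto w_j$. Let $J$ be the least normal subgroup that contains
$\R\cup F^n$ and satisfies $\theta(J)\le J$. Then $F/J$ is the quotient of
$\G/\G^n$ by the normal closure of the image $S$ of $\theta(J)$. The group $S$
is normal in $E_0=\la w_1,\dots,w_k\ra$, and $\theta$ induces an isomorphism
$F/J\to E_0/S$.

Since $E$ is a $Q$-subgroup, its image in $F/J$ is its quotient by the normal
closure of $S$ in $E$. The obvious retractions of $E$ show that both $E_0/S$
and $\la w_{k+1},w_{k+2}\ra\cong B(2,n)$ embed in this quotient. So $\theta$
induces an injective endomorphism of $F/J$. The corresponding ascending
HNN-extension of $F/J$ is a quotient of $\G_2$. It follows that
$w_{k+1},w_{k+2}$ generate a copy of $B(2,n)$ in $\K$. By \cite{A82}, $\G_2$
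is not amenable. It has no noncyclic free subgroups because its commutators
have finite order. \qed
\smallskip

{\em Proof of Theorem 3.} We iterate, as in \cite{I02a}, \cite{I02d}. Let
$G_0$ be free of rank $2$. Given a finite presentation of $G_i$, form $\G$
with the generators of $G_i$ as the letters $a_j$, add the relations of $G_i$,
and call the result $G_{i+1}$. By Theorem~1, the image of $G_i$ in $G_{i+1}$
is $G_i/G_i^n$, and this image embeds in $G_{i+1}/G_{i+1}^n$. The union of the
presentations therefore defines the ascending union of the groups $G_i/G_i^n$.
This group has exponent $n$ and contains $G_0/G_0^n=B(2,n)$. Every relation in
it between words in the generators of $G_i$ already holds in $G_{i+1}$, so the
presentation is weakly finite. \qed
\smallskip

{\em Proof of the Proposition.} In this proof we use the letters of
\cite{I02d}. The relations of $\G_U$ include $x_icx_i^{-1}=cb_i$ and
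$[x_i,b_j]=1$, together with their copies in the letters
$(\bar x,\bar b,\bar c)$, $(y,d,e)$ and $(\bar y,\bar d,\bar e)$. The letters
$b_i,c$ commute with $\bar b_j,\bar c$. The three sets $\{d_i,e\}$,
$\{\bar d_i,\bar e\}$, $\{a_i\}$ commute with one another. Finally,
$$
zb_i\bar b_iz^{-1}=d_i\bar d_ia_i,\qquad zc\bar cz^{-1}=e\bar e .
$$
Put $\rho(u,v,s)=\prod_{j=0}^{n-1}usv^j$. In $\G_U/\G_U^n$ we have
$$
\rho(b_1,b_2,c)=\prod_{j=0}^{n-1}x_2^j\,b_1c\,x_2^{-j}=(b_1cx_2)^nx_2^{-n}=1,
$$
and the same holds for the other three copies. Hence
$\rho(b_1\bar b_1,b_2\bar b_2,c\bar c)=1$. Conjugating by $z$ gives
$$
1=\rho(d_1,d_2,e)\,\rho(\bar d_1,\bar d_2,\bar e)\,\rho(a_1,a_2,1)
=\rho(a_1,a_2,1).
$$

Let $\zeta$ be a primitive complex $n$th root of unity. The maps
$\xi\mapsto\zeta^k\xi+\mu$ of the ring $\mathbb Z[\zeta]/(n)$ form a group of
exponent $n$, since $\sum_{j=0}^{n-1}\zeta^{kj}$ is $0$ or $n$. Send $a_1$ to
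$\xi\mapsto\xi+1$, send $a_2$ to $\xi\mapsto\zeta\xi$, and send the other
$a_i$ to the identity. Then $\rho(a_1,a_2,1)$ takes $0$ to the Gauss sum
$\Sigma=\sum_{j=0}^{n-1}\zeta^{j(j-1)/2}$. As $n$ is odd,
$$
\Sigma\bar\Sigma=\sum_{k=0}^{n-1}\zeta^{k(k-1)/2}\sum_{j=0}^{n-1}\zeta^{kj}=n .
$$
So $\Sigma\notin n\mathbb Z[\zeta]$, and $\rho(a_1,a_2,1)\ne1$ in $B(m,n)$.
\qed
\smallskip

The faulty step in \cite{I02d} comes after its Lemma~4. There the subgroup
$\la d_1\bar d_1a_1,\dots,d_m\bar d_ma_m,e\bar e\ra$ is identified with
$\K_{D,e}$. This requires a homomorphism $\K_{D,e}\to B(m,n)$ with
$d_i\mapsto a_i$ and $e\mapsto1$, which the relation $\rho(d_1,d_2,e)=1$ rules
out.

\begin{thebibliography}{OAI26}

\bibitem[A82]{A82} S.I. Adian, {\em Random walks on free periodic groups},
Izv. Akad. Nauk SSSR Ser. Mat. {\bf 46} (1982), 1139--1149.

\bibitem[C12]{C12} R. Coulon, {\em A criterion for detecting trivial elements
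of Burnside groups}, arXiv:1211.4267.

\bibitem[H61]{H61} G. Higman, {\em Subgroups of finitely presented groups},
Proc. Roy. Soc. London Ser. A {\bf 262} (1961), 455--475.

\bibitem[I94]{I94} S.V. Ivanov, {\em The free Burnside groups of sufficiently
large exponents}, Internat. J. Algebra Comput. {\bf 4} (1994), 1--308.

\bibitem[I02a]{I02a} S.V. Ivanov, {\em Weakly finitely presented infinite
periodic groups}, Contemp. Math. {\bf 296} (2002), 139--154.

\bibitem[I02b]{I02b} S.V. Ivanov, {\em On HNN-extensions in the class of
groups of large odd exponent}, arXiv:math/0210190.

\bibitem[I02c]{I02c} S.V. Ivanov, {\em On subgroups of free Burnside groups of
large odd exponent}, arXiv:math/0210191.

\bibitem[I02d]{I02d} S.V. Ivanov, {\em Embedding free Burnside groups in
finitely presented groups}, arXiv:math/0210276.

\bibitem[LM16]{LM16} Y. Lodha and J.T. Moore, {\em A nonamenable finitely
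presented group of piecewise projective homeomorphisms}, Groups Geom. Dyn.
{\bf 10} (2016), 177--200.

\bibitem[N29]{N29} J. von Neumann, {\em Zur allgemeinen Theorie des Masses},
Fund. Math. {\bf 13} (1929), 73--116.

\bibitem[O80]{O80} A.Yu. Ol'shanskii, {\em On the question of the existence of
an invariant mean on a group}, Uspekhi Mat. Nauk {\bf 35} (1980), no.~4,
199--200.

\bibitem[O89]{O89} A.Yu. Ol'shanskii, {\em Geometry of defining relations in
groups}, Nauka, Moscow, 1989; English translation, Kluwer, 1991.

\bibitem[OS02]{OS02} A.Yu. Ol'shanskii and M.V. Sapir, {\em Non-amenable
finitely presented torsion-by-cyclic groups}, Publ. Math. IH\'ES {\bf 96}
(2002), 43--169.

\bibitem[OAI26]{OAI26} OpenAI, {\em An infinite finitely presented periodic
group}, preprint, September 2026, github.com/openai/math.

\end{thebibliography}

\end{document}
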